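\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
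\newcommand{\sfh}{\mathsf h}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfr}{\mathsf r}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\title[Volatility smile under super-linear mean reversion]{The asymptotic smile of stochastic volatility models with super-linear mean reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic volatility models whose variance is driven by a subordinator and reverts to the mean at a convex rate, such as $v^\gamma$ with $\gamma\ge1$. With no regularity or moment assumption on the L\'evy measure, we find the first-order behavior of the implied volatility in every asymptotic regime of log-strike $\kappa$ and maturity $t$, including $t\to\infty$. Caravenna and Corbetta had done this for bounded maturity in one limiting model, where all jumps are infinite.

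For polynomial tails our formulas are explicit outside the regime $|\kappa|=O(t)$, $t\to\infty$, and show transitions at tail index $\frac12$ and at $\gamma=2$. For $\gamma>2$ and any subordinator, we identify a region in which the implied volatility depends asymptotically on $\kappa/t$ alone.
\end{abstract}

\maketitle

\section{Introduction}

A widely used model for an asset price is $\dd S_t=\sigma_tS_t\,\dd B_t$, where the variance $V_t=\sigma_t^2$ is pushed up by a subordinator $L$, independent of the Brownian motion $B$, and is pulled back by a drift:
\begin{equation}\label{eq:OU}
 \dd V_t=-f(V_t)\,\dd t+\dd L_t .
\end{equation}
A linear $f$ gives the model of Barndorff-Nielsen and Shephard \cite{BNS}. Dai Pra and Pigato \cite{DP} showed that $f(v)=\varrho v^\gamma$ with $\gamma>1$, combined with a polynomial tail of the L\'evy measure, produces multiscaling of moments, which a linear drift cannot do. The affine structure is then lost, and with it the closed formula for the moment generating function.

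Caravenna and Corbetta \cite{CC} raised the problem of option pricing for $\gamma>1$. They treated the limiting model of \cite{ACDP}, in which $\gamma>2$ and $L$ makes infinite jumps at Poisson times. Their main theorem describes the implied volatility $\sigma_\imp(\kappa,t)$ to first order when $t\to0$, or when $|\kappa|\to\infty$ with $t$ bounded. For finite jumps they obtained an upper bound. They proposed two extensions for further work: general subordinators of finite activity, and unbounded maturity.

\smallskip
This paper carries out both extensions, and also removes the restrictions to finite activity and to $\gamma>2$. The main points are the following.
\begin{itemize}
\item For \emph{every} convex drift and \emph{every} subordinator, Theorem~\ref{th:main} gives the first-order behavior of $\sigma_\imp(\kappa,t)$ in \emph{all} regimes. For small maturity or extreme strike the answer is a deterministic minimization over finite sets of jumps.
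\item When the L\'evy measure has a polynomial tail of index $\alpha\ge0$, we solve this minimization for all $\gamma\ge1$ (Theorem~\ref{th:poly}). The main theorem of \cite{CC} is contained in the case $\alpha=0$, $\gamma>2$. The ``anomalous regime'' found there exists exactly when $\alpha<\frac12$.
\item For $\gamma>2$ and any subordinator, we prove that $\sigma_\imp(\kappa,t)\sim\Sigma(\kappa/t)$, with $\Sigma$ the large-maturity smile, under a single condition on $(\kappa,t)$ (Theorem~\ref{th:ratio}). This establishes, for the whole class, a relation discussed heuristically in \cite{CC}.
\end{itemize}

The proofs for small maturity and extreme strike use no moment generating function of the price. We assign a cost to each finite set of jumps. A tilted exponential moment of this cost is bounded whatever the L\'evy measure is, which gives upper bounds. Convexity of $f$ implies that spreading the jumps apart increases the integrated variance, which gives matching lower bounds. Both bounds are non-asymptotic.

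\smallskip
The plan of the paper is as follows.
\begin{itemize}
\item Section~\ref{sec:model} introduces the model.
\item Section~\ref{sec:iv} states the results on implied volatility and relates them to earlier work. Section~\ref{sec:price} states those on tail probability and option price.
\item Section~\ref{sec:ld} contains the large deviations estimates on which everything rests.
\item Sections~\ref{sec:pprice} to~\ref{sec:pratio} prove the theorems, and Appendix~\ref{sec:app} collects some computations.
\end{itemize}

\section{The model}\label{sec:model}

\subsection{The variance process}
The following is assumed throughout.

\begin{hypothesis}\label{hyp}
The function $f:[0,\infty)\to[0,\infty)$ is convex, with $f(0)=0$ and $f(v)>0$ for $v>0$. The subordinator $L$ has an arbitrary non-negative drift and a L\'evy measure $\nu\ne0$ on $(0,\infty]$, with $\int(z\wedge1)\,\nu(\dd z)<\infty$. An atom of $\nu$ at $\infty$ is permitted only if $\int_1^\infty\frac{v}{f(v)}\,\dd v<\infty$.
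\end{hypothesis}

Thus $f$ is increasing and locally Lipschitz, $f(v)/v$ is non-decreasing, and $f(u+v)\ge f(u)+f(v)$. Given $v\in[0,\infty)$ and a locally finite measure $\mu$ on $[0,\infty)$, called the \emph{input}, let $V^{v,\mu}$ be the unique non-negative solution of
\begin{equation}\label{eq:path}
 V_s=v+\mu([0,s])-\int_0^sf(V_u)\,\dd u .
\end{equation}
It increases with $v$ and $\mu$ (Lemma~\ref{lem:comp}). We define it by monotone limits when $v=\infty$ or when $\mu$ has locally finitely many infinite atoms. We write $\Psi_v:=V^{v,0}$ for the solution without input. Then $\Psi_v(s)\to0$ as $s\to\infty$ for finite $v$, and $\Psi_\infty$ is locally integrable under the integral condition in Hypothesis~\ref{hyp}.

We fix $v_0=\sigma_0^2\in(0,\infty)$ and set
\[
 V:=V^{v_0,\dd L},\qquad I_t:=\int_0^tV_s\,\dd s\in(0,\infty).
\]

\subsection{Power drifts}
For $f(v)=\varrho v^\gamma$ with $\varrho>0$ and $\gamma\ge1$, we put $D:=0$ if $\gamma\le2$. If $\gamma>2$ we put
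\begin{equation}\label{eq:D}
 D:=\frac{\gamma-2}{2(\gamma-1)},\qquad
 \sfc^2:=\frac{(\varrho(\gamma-1))^{-1/(\gamma-1)}}{2D},\qquad
 \tau(v):=\int_v^\infty\frac{\dd w}{f(w)} .
\end{equation}
In the latter case $1-2D=\frac1{\gamma-1}$ and
\begin{equation}\label{eq:Psi}
 \int_0^t\Psi_\infty(s)\,\dd s=\sfc^2t^{2D},\qquad \Psi_v(s)=\Psi_\infty(s+\tau(v)).
\end{equation}
The constants $D$ and $\sfc$ are those of \cite{CC}. The model of \cite{ACDP,CC}, which we call the \emph{limiting model}, has $\gamma>2$, $\nu=\lambda\delta_\infty$ and no drift in $L$.

\subsection{Option price and implied volatility}
Under the risk-neutral measure, $S_t=\exp(W_{I_t}-\frac12I_t)$ for a Brownian motion $W$ independent of $L$. Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function. The Black\&Scholes call price with log-strike $\kappa$ and total variance $y>0$ is
\[
 \sfB(\kappa,y):=\Phi\Big(\frac{y/2-\kappa}{\sqrt y}\Big)-e^\kappa\,\Phi\Big(\frac{-y/2-\kappa}{\sqrt y}\Big).
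\]
Conditioning on $L$, as in \cite{HW}, the call price and the implied volatility are given by
\begin{equation}\label{eq:HW}
 c(\kappa,t):=\E[(S_t-e^\kappa)^+]=\E[\sfB(\kappa,I_t)]=\sfB\big(\kappa,\sigma_\imp(\kappa,t)^2\,t\big).
\end{equation}
Since $\sfB(-\kappa,y)=1-e^{-\kappa}+e^{-\kappa}\sfB(\kappa,y)$, the smile is even in $\kappa$. From now on $\kappa\ge0$.

\section{Main results: implied volatility}\label{sec:iv}

As in \cite{CC}, limits are taken along an arbitrary family of values of $(\kappa,t)$, and in proofs we pass to subsequences freely. We write $F\sim G$ if $F/G\to1$, $F\ll G$ if $F/G\to0$, and $F\asymp G$ if $F/G$ stays bounded away from $0$ and $\infty$. The letter $K$ denotes finite constants that do not depend on $(\kappa,t)$ and may change from line to line.

\subsection{Auxiliary functions}
The L\'evy measure enters our formulas through
\[
 \bar\nu(z):=\nu([z,\infty]),\qquad H(z):=\log^+\big(1/\bar\nu(z)\big),\qquad z\in(0,\infty].
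\]
A \emph{configuration} on $[0,t]$ is a finite, possibly empty, list $\omega=((s_i,z_i))_{i\le n}$ of times $0\le s_1\le\dots\le s_n\le t$ and sizes $z_i\in(0,\infty]$ with $H(z_i)<\infty$. Its \emph{area} and its \emph{cost} are
\begin{equation}\label{eq:cost}
 Y_t(\omega):=\int_0^tV_s^{v_0,\,\sum_iz_i\delta_{s_i}}\,\dd s,\qquad
 \cC_t(\omega):=n\log\Big(1+\frac nt\Big)+\sum_{i=1}^nH(z_i).
\end{equation}
For $y>0$ we set
\[
 q_+(\kappa,y):=\frac{[(\kappa-y/2)^+]^2}{2y},\qquad
 q_-(\kappa,y):=\frac{[(y/2-\kappa)^+]^2}{2y},
\]
and for $\kappa>0$ we define the deterministic quantity
\begin{equation}\label{eq:E}
 \cE(\kappa,t):=\inf_\omega\big\{\cC_t(\omega)+g(\kappa,Y_t(\omega))\big\},\qquad
 g(\kappa,y):=q_+(\kappa,y)+\log\frac{\kappa\wedge1}{\sqrt{y\wedge1}} .
\end{equation}

For large maturity we need $\Lambda(b):=\limsup_{t\to\infty}\frac1t\log\E[e^{bI_t}]$, which may be $+\infty$. With $b_p:=\frac12p(p+1)$, $\Pi_+:=[0,\infty)$ and $\Pi_-:=[-\frac12,0]$, we set for $k\ge0$
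\begin{gather}
 \sfh_\pm(k):=\sup_{p\in\Pi_\pm}\{pk-\Lambda(b_p)\},\notag\\
 \Sigma(k):=\sqrt2\,\Big(\sqrt{k+\sfh_+(k)+\sfh_-(k)}-\sqrt{\sfh_+(k)}+\sqrt{\sfh_-(k)}\Big).\label{eq:Sigma}
\end{gather}
We shall see that $\sfh_+(k)$ and $\sfh_-(k)$ are finite and that at least one of them vanishes. Lastly, we use the two scales of \cite{CC}:
\[
 \bk_1(t):=\sqrt{t\log(1/t)},\qquad \bk_2(t):=t^D\sqrt{\log(1/t)} .
\]

\subsection{Implied volatility}
Here is our main result.

\begin{theorem}[Implied volatility]\label{th:main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item If $t\to\infty$ and $\kappa/t\to k\in[0,\infty)$, then $\sigma_\imp(\kappa,t)\to\Sigma(k)$. The function $\Sigma$ is continuous, with values in $(0,\infty)$.
\item If $\kappa\to\infty$ and $\kappa/t\to\infty$, or if $t\to0$ and $\kappa\ge\sigma_0\bk_1(t)$, then $\cE=\cE(\kappa,t)$ is eventually non-negative and
\begin{equation}\label{eq:main}
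 \sigma_\imp(\kappa,t)\sim\sqrt{\frac2t}\,\Big(\sqrt{\cE+\kappa}-\sqrt{\cE}\Big).
\end{equation}
\item If $t\to0$ and $0\le\kappa\le\sigma_0\bk_1(t)$, then $\sigma_\imp(\kappa,t)\to\sigma_0$.
\end{enumerate}
\end{theorem}

Every sequence that leaves the compact subsets of $[0,\infty)\times(0,\infty)$ has a subsequence covered by one of these cases, so no regime is left out.

\begin{remark}\label{rem:stable}
The right side of \eqref{eq:main} equals $\sqrt{2/t}\;\kappa/(\sqrt{\cE+\kappa}+\sqrt\cE)$. Its asymptotic behavior is therefore unaffected by an error $o(\cE+\kappa)$ in $\cE$. When $\kappa\ll\cE$ it reduces to $\kappa/\sqrt{2t\cE}$.
\end{remark}

\begin{remark}\label{rem:limiting}
In the limiting model (see \S\ref{sec:renewal})
\begin{equation}\label{eq:renewal}
 \Lambda(b)=\inf\Big\{u\in\R:\ \lambda\int_0^\infty e^{-(\lambda+u)s+b\,\sfc^2s^{2D}}\,\dd s<1\Big\}.
\end{equation}
Hence the large-maturity at-the-money variance $\Sigma(0)^2=-8\Lambda(-\frac18)$ is at most $8\lambda$. It equals $8\lambda$ if and only if $\sfc^2\ge8\,[\lambda\,\Gamma(1+\frac1{2D})]^{2D}$.
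\end{remark}

\subsection{Polynomial tails}
For $\gamma>2$ we need one more function from \cite{CC}:
\[
 \sff(a):=\min_{m\in\N}\Big\{m+\frac{a^2}{2m^{1-2D}}\Big\}
 \underset{a\to\infty}{\sim}(1-D)^{1/\gamma}\,\sfC\,a^{\frac1{1-D}},\qquad
 \sfC:=\frac{(1-D)^{1-1/\gamma}}{(\frac12-D)^{1/\gamma}} .
\]
Here $\N=\{1,2,\dots\}$, and the asymptotic expression is the minimum over real $m>0$.

\begin{theorem}[Polynomial tails]\label{th:poly}
Let $f(v)=\varrho v^\gamma$ with $\gamma\ge1$. Assume that $H(z)/\log z\to\alpha\in[0,\infty)$ as $z\to\infty$, and put $\vartheta:=1+\alpha(1-2D)$.
\begin{enumerate}
\item Let $\gamma>2$ and $\kappa/t\to\infty$. Suppose that either $\liminf t>0$, or $t\to0$ and $\liminf\kappa/\bk_2(t)>0$. Then
\begin{equation}\label{eq:polya}
 \sigma_\imp(\kappa,t)\sim\frac{\kappa}{\sqrt{2t\,\vartheta\ell\,\sff(a)}},\qquad
 \text{where}\quad\ell:=\frac{\log(\kappa/t)}{1-D},\quad a:=\frac{\kappa}{\sfc\,t^D\sqrt{\vartheta\ell}} .
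\end{equation}
In particular, if $\liminf t>0$ or $\kappa\gg\bk_2(t)$,
\begin{equation}\label{eq:polywing}
 \sigma_\imp(\kappa,t)\sim\sqrt{\frac{\sfc^{1/(1-D)}}{2\sfC}}\,
 \bigg(\frac{\kappa/t}{\sqrt{\vartheta\log(\kappa/t)}}\bigg)^{1/\gamma}.
\end{equation}
\item Let $\gamma\le2$, $\kappa\to\infty$ and $\kappa/t\to\infty$. Then \eqref{eq:main} holds with $\cE$ replaced by
\[
 (1+\alpha)\log^+\frac1t+p_*\kappa,\qquad\text{where}\quad
 p_*:=\begin{cases}0&\text{if }\gamma<2,\\ \sqrt{\frac14+2\alpha\varrho}-\frac12&\text{if }\gamma=2.\end{cases}
\]
\item Let $\gamma\ge1$, $t\to0$ and $0\le\kappa\ll\bk_2(t)$. Let $\xi$ be the point of $[0,\frac12-D]$ closest to $\log(\kappa/\sqrt t)/\log(1/t)$, with $\xi:=0$ for $\kappa=0$. Then
\begin{equation}\label{eq:polyc}
 \sigma_\imp(\kappa,t)\sim\max\Big\{\sigma_0,\ \frac{\kappa}{\sqrt{2\chi}\,\bk_1(t)}\Big\},\qquad
 \chi:=1+2\alpha\xi-(1-2\alpha)^+\big(\tfrac12-D-\xi\big).
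\end{equation}
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{th:main}(a), these cases again cover all regimes. The limiting model has $\alpha=0$. For it, \eqref{eq:polywing} and \eqref{eq:polya} give parts (a) and (b) of the main theorem of \cite{CC}, and \eqref{eq:polyc} gives parts (c) and (d). The constants that \cite{CC} places inside the logarithms do not affect first-order asymptotics.

\subsection{Dependence on the ratio $\kappa/t$}
Let $f(v)=\varrho v^\gamma$ with $\gamma>2$, and let $L$ be arbitrary. A \emph{cycle} is a pair $(z,T)$ with $H(z)<\infty$ and $T\in(0,\infty)$. It stands for the periodic solution of \eqref{eq:path} that jumps by $z$ every $T$ units of time. This solution moves between $x+z$ and $x$, where $x>0$ is determined by $\int_x^{x+z}\dd v/f(v)=T$. Its mean height and its cost per unit time are
\[
 \sfm(z,T):=\frac1T\int_x^{x+z}\frac{v}{f(v)}\,\dd v,\qquad
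 \sfr(z,T):=\frac{H(z)+\log(1+1/T)}{T}.
\]
We define
\begin{gather}
 \sfR(y):=\inf\Big\{\sum_jw_j\,\sfr(z_j,T_j):\ w_j\ge0,\ \sum_jw_j\le1,\ \sum_jw_j\,\sfm(z_j,T_j)\ge y\Big\},\label{eq:R}\\
 \sfe(k):=\inf_{y>0}\Big\{\sfR(y)+\frac{k^2}{2y}\Big\}.\notag
\end{gather}
The first infimum is over finite families of cycles. Two cycles suffice, because for a given family it is a linear program with two constraints.

\begin{theorem}[Dependence on the ratio]\label{th:ratio}
Let $f(v)=\varrho v^\gamma$ with $\gamma>2$. Then, for every subordinator as in Hypothesis~\ref{hyp},
\[
 \Sigma(k)\sim\frac{k}{\sqrt{2\sfe(k)}}\to\infty\qquad\text{as }k\to\infty,
\]
and
\begin{equation}\label{eq:ratio}
 \sigma_\imp(\kappa,t)\sim\Sigma(\kappa/t)\qquad\text{whenever}\qquad t^{1-2D}\,\Sigma(\kappa/t)^2\to\infty .
\end{equation}
In particular, \eqref{eq:ratio} holds as $t\to\infty$ uniformly in $\kappa\ge0$, and as $\kappa\to\infty$ with $t$ fixed.
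\end{theorem}

\begin{corollary}[Light tails]\label{cor:light}
Let $f(v)=\varrho v^\gamma$ with $\gamma>2$. As $k\to\infty$,
\[
 \Sigma(k)^2\sim\frac{s-1}{s}\Big(\frac{k^2}{2(s-1)A}\Big)^{1/s}
\]
in the following two cases.
\begin{enumerate}
\item $H(z)\sim\beta z^r$ with $\beta>0$ and $0<r\le1$. Here $s=\gamma+r$ and $A=\beta\sfK$, where $\sfK:=\inf_{0<z,T<\infty}z^r/(T\,\sfm(z,T)^{s-1})\in(0,\infty)$. For $r=1$ one has $\sfK=\varrho$.
\item $z_*:=\sup\{z:\bar\nu(z)>0\}<\infty$. Here $s=\gamma+1$ and $A=\frac{2\varrho\gamma}{(\gamma+1)z_*}\log k$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}\label{sec:disc}
\mbox{}

\smallskip\noindent\textbf{The effect of finite jumps.}
It was shown in \cite{CC} that the smile of the limiting model dominates that of each finite-activity model with the same $f$, $\sigma_0$ and jump times. By \eqref{eq:polywing}, for polynomial tails this bound is too large in the wings by exactly the factor $\vartheta^{1/(2\gamma)}$. For the tails in Corollary~\ref{cor:light} it has the wrong exponent: $1/\gamma$ instead of $1/(\gamma+r)$ or $1/(\gamma+1)$.

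\smallskip\noindent\textbf{The transition at $\alpha=\frac12$.}
On the scale introduced by Mijatovi\'c and Tankov \cite{MT}, relation \eqref{eq:polyc} reads
\[
 \lim_{t\to0}\sigma_\imp(a\,\bk_1(t),t)=\max\bigg\{\sigma_0,\ \frac{a}{\sqrt{2-(1-2\alpha)^+(1-2D)}}\bigg\}.
\]
For $\alpha>\frac12$ the minimum in \eqref{eq:E} comes from a jump that brings the variance $I_t$ just up to the order $\kappa^2$. For $\alpha<\frac12$ it comes from a much larger jump, of size $t^{2D-1}$. This is the mechanism behind the anomalous regime of \cite{CC}. The case $\alpha=D=0$ shows that the threshold $\sigma_0\bk_1(t)$ in Theorem~\ref{th:main}(c) is the best possible one for the whole class.

\smallskip\noindent\textbf{The condition in \eqref{eq:ratio}.}
For polynomial tails, $\Sigma(\kappa/t)$ is asymptotic to the right side of \eqref{eq:polywing} when $\kappa/t\to\infty$. Along $\kappa\sim a\,\bk_2(t)$ the quantity $t^{1-2D}\Sigma(\kappa/t)^2$ then has a finite limit, which is large when $a$ is large. By \eqref{eq:polya}, the relation $\sigma_\imp\sim\Sigma(\kappa/t)$ fails there for all but countably many $a$, since the minimum in $\sff$ is over integers. So divergence in \eqref{eq:ratio} cannot be weakened to a large lower bound.

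\smallskip\noindent\textbf{Comparison with earlier work.}
The passage from prices to implied volatility, and the shape of \eqref{eq:main}, go back to Lee \cite{Lee}, Benaim and Friz \cite{BF}, Gao and Lee \cite{GL} and Caravenna and Corbetta \cite{CC2}. The tail-wing formulas of \cite{BF,CC2} require regular decay of the tails, which Hypothesis~\ref{hyp} does not provide, so we argue directly from \eqref{eq:HW}. We take two ideas from \cite{CC}: the use of nearly equally spaced jumps in lower bounds, and the H\"older estimate in Lemma~\ref{lem:holder}.

The shape of \eqref{eq:Sigma} is also known. Jacquier, Keller-Ressel and Mijatovi\'c \cite{JKM} obtained it for affine models, including that of \cite{BNS}, when the limiting cumulant generating function is essentially smooth. See Tehranchi \cite{T} for fixed strike. We need no smoothness, because we use subadditivity, in the spirit of \cite[Chapter 6]{DZ}. For the limiting model, tail estimates with $\kappa\gg t\to\infty$ are in \cite{CC}, and the large-time deviations of $I_t$ belong to the setting of Zamparo's work on resetting \cite{Z}. Equation \eqref{eq:path} is a storage equation, whose monotonicity is classical; see \cite{KM}.

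\smallskip\noindent\textbf{Further directions of research.}
Our results are of first order and give no rate of convergence. On compact sets, $\Sigma$ is expressed through $\Lambda$, which we compute only for the limiting model. We do not treat sub-linear drifts, or correlation between price and volatility. In both cases the monotonicity arguments of Section~\ref{sec:ld} would have to be replaced.

\section{Main results: tail probability and option price}\label{sec:price}

\subsection{Tail probability}
Let $\cJ_t(y):=\inf\{\cC_t(\omega):Y_t(\omega)\ge y\}$ be the least cost of producing the area $y$. It controls the tail of the integrated variance at all times and levels.

\begin{theorem}[Tail probability]\label{th:tail}
For each $\eps\in(0,1)$ there is $K$ such that, for all $t,y>0$,
\[
 \P\big(I_t\ge(1-\eps)y\big)\ge e^{-(1+\eps)\cJ_t(y)-Kt},\qquad
 \P\Big(I_t\ge\frac{y}{1-\eps}\Big)\le4\,e^{-(1-\eps)\cJ_t(y)+Kt}.
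\]
\end{theorem}

\subsection{Option price}
The corresponding statement for prices is the following.

\begin{theorem}[Option price]\label{th:price}\mbox{}
\begin{enumerate}
\item For each $\eps>0$ there is $K$ such that, for all $\kappa,t>0$,
\[
 \Big|\log\frac{c(\kappa,t)}{\kappa\wedge1}+\cE(\kappa,t)\Big|
 \le\eps\Big(\cE(\kappa,t)+\kappa+\log^+\frac1\kappa\Big)+K(1+t).
\]
\item If $t\to\infty$ and $\kappa/t\to k\in[0,\infty)$, then $\sfh_\pm(k)<\infty$ and
\[
 -\tfrac1t\log c(\kappa,t)\to\sfh_+(k),\qquad -\tfrac1t\log\big(1-c(\kappa,t)\big)\to\sfh_-(k).
\]
\end{enumerate}
\end{theorem}

Since $c$ and $1-c$ cannot both be smaller than $\frac12$, at least one of $\sfh_\pm(k)$ vanishes.

\section{Key large deviations estimates}\label{sec:ld}

This section proves two propositions. The first compares the process with configurations.

\begin{proposition}\label{pr:key}
For each $\eps\in(0,1)$ there is $K$ such that the following hold for all $t>0$.
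\begin{enumerate}
\item Every configuration $\omega$ satisfies $\P\big(I_t\ge(1-\eps)Y_t(\omega)\big)\ge e^{-(1+\eps)\cC_t(\omega)-Kt}$.
\item There is a random configuration $\omega^*$ with
\[
 Y_t(\omega^*)\ge(1-\eps)I_t\quad\text{a.s.},\qquad \E\big[e^{(1-\eps)\cC_t(\omega^*)}\big]\le4e^{Kt}.
\]
\end{enumerate}
\end{proposition}

The second deals with large times.

\begin{proposition}\label{pr:long}
There are convex functions $J_\pm:[0,\infty)\to[0,\infty]$, each finite at some point of $(0,\infty)$, such that $J_+(0)=0$, $J_-$ is non-increasing, and for all $y\ge0$, $\eta>0$
\begin{equation}\label{eq:long}
\begin{split}
 \limsup_{t\to\infty}-\tfrac1t\log\P\big(I_t\ge(y-\eta)t\big)&\le J_+(y),\\
 \limsup_{t\to\infty}-\tfrac1t\log\P\big(I_t\le(y+\eta)t\big)&\le J_-(y).
\end{split}
\end{equation}
Moreover, with $J_\pm^*(b):=\sup_{y\ge0}\{by-J_\pm(y)\}$,
\begin{equation}\label{eq:dual}
 \Lambda(b)\le J_-^*(b)\ \text{ and }\ \Lambda(b)<0\quad\text{for }b<0,\qquad
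 \Lambda(b)\le J_+^*(b')\quad\text{for }0<b<b'.
\end{equation}
\end{proposition}

\subsection{Preliminary results}
In the next two lemmas we may assume that all initial values and atoms are finite, as the general case follows by monotone limits.

\begin{lemma}[Comparison]\label{lem:comp}\mbox{}
\begin{enumerate}
\item If $v\le v'$ and $\mu\le\mu'$, then $V^{v,\mu}\le V^{v',\mu'}$.
\item For all $v,v'$ one has $V^{v',\mu}\le V^{v,\mu}+\Psi_{v'}$.
\item If $\mu_1,\mu_2$ are locally finite and $0\le(\mu_1-\mu_2)([0,s])\le\delta$ for all $s$, then $V^{v,\mu+\mu_1}\le V^{v,\mu+\mu_2}+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $V^{v',\mu'}-V^{v,\mu}$ is initially non-negative and has no downward jumps. It is non-decreasing on any interval where it is negative, so it never becomes negative.

(b) By (a) we may take $v\le v'$. The difference $\Delta:=V^{v',\mu}-V^{v,\mu}\ge0$ is absolutely continuous and $\Delta_0\le v'$. Superadditivity of $f$ gives $\Delta'\le-f(\Delta)$, hence $\Delta\le\Psi_{v'}$.

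(c) The function $s\mapsto V_s^{v,\mu+\mu_1}-V_s^{v,\mu+\mu_2}-(\mu_1-\mu_2)([0,s])$ is continuous, vanishes at $0$, and is non-increasing where it is positive. So it is never positive.
\end{proof}

The \emph{gaps} of a configuration are the $n+1$ numbers $s_1,\,s_2-s_1,\dots,s_n-s_{n-1},\,t-s_n$.

\begin{lemma}[Spreading the jumps]\label{lem:gap}
Let $\omega,\omega'$ be configurations on $[0,t]$ with the same list of sizes, and let $\theta\in(0,1]$. If each gap of $\omega'$ is at least $\theta$ times the corresponding gap of $\omega$, then $Y_t(\omega')\ge\theta\,Y_t(\omega)$.
\end{lemma}

\begin{proof}
Regard the area as a function of the gaps, the time horizon being their sum. Let $x_i>0$ be the value just before the $i$-th jump and let $x_{n+1}$ be the final value. The function $G(v):=\int_1^vw\,\dd w/f(w)$ is increasing and concave, and $\frac{\dd}{\dd s}G(V_s)=-V_s$ between jumps. So the area equals
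\[
 G(v_0)-G(x_{n+1})+\sum_{i=1}^n\big[G(x_i+z_i)-G(x_i)\big].
\]
This is non-increasing in each $x_i$, and enlarging a gap can only lower the $x_i$. Hence the area is non-decreasing in each gap.

Now multiply all gaps of $\omega$ by $\theta$. The new solution has less time to decay in each gap. By induction over the jumps, its value at time $\theta s$ is at least the value of the original solution at time $s$. Its area is therefore at least $\theta Y_t(\omega)$, and the gaps of $\omega'$ are larger still.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $f(v)=\varrho v^\gamma$ with $\gamma>2$. If $\omega$ is obtained from $\omega'$ by adding $j$ jumps, then $Y_t(\omega)\le Y_t(\omega')+\sfc^2j^{1-2D}t^{2D}$. In particular, a configuration with $n$ jumps has area at most $v_0t+\sfc^2n^{1-2D}t^{2D}$.
\end{lemma}

\begin{proof}
The added jumps start $j$ consecutive intervals, of lengths $u_1,\dots,u_j$ with $\sum u_i\le t$. Before the first of them the two solutions agree. Within each interval they have the same input, so their areas differ by at most $\sfc^2u_i^{2D}$, by Lemma~\ref{lem:comp}(b) and \eqref{eq:Psi}. H\"older's inequality gives $\sum u_i^{2D}\le j^{1-2D}t^{2D}$.
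\end{proof}

\begin{lemma}\label{lem:low}
There is $K$ such that $\P(I_t\le K(1+t))\ge\frac12e^{-Kt}$ for all $t>0$.
\end{lemma}

\begin{proof}
Condition on the absence of jumps of size at least $1$ in $[0,t]$, an event of probability $e^{-\bar\nu(1)t}$. The conditional mean of $L_t$ is $O(t)$. Since $f(v)\ge f(1)(v-1)$ and $\int_0^tf(V_s)\,\dd s\le v_0+L_t$, we have $I_t\le t+(v_0+L_t)/f(1)$. Now apply Markov's inequality.
\end{proof}

Finally, the function $x\log(1/\eps)-\eps x\log(1+x)$ is bounded above on $[0,\infty)$. Taking $x=n/t$, we get for $\eps\in(0,1)$ and all $n,t$
\begin{equation}\label{eq:absorb}
 n\log\Big(1+\frac{n}{\eps t}\Big)\le(1+\eps)\,n\log\Big(1+\frac nt\Big)+Kt,\qquad K=K(\eps).
\end{equation}

\subsection{Proof of Proposition~\ref{pr:key}}
\mbox{}

\smallskip\noindent\emph{Step 1. Lower bound.}
For $n=0$ part (a) follows from Lemma~\ref{lem:comp}(a). For $n\ge1$ let $\eta:=\eps t/n$ and consider the disjoint windows
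\[
 \big((1-\eps)s_i+(i-1)\eta,\ (1-\eps)s_i+i\eta\big)\subseteq[0,t],\qquad i=1,\dots,n.
\]
If one time is chosen in each window, every gap is at least $1-\eps$ times the corresponding gap of $\omega$. By Lemmas~\ref{lem:comp}(a) and~\ref{lem:gap}, we have $I_t\ge(1-\eps)Y_t(\omega)$ as soon as, for each $i$, $L$ has a jump of size at least $z_i$ in the $i$-th window. These $n$ events are independent. Since $1-e^{-x}\ge x/(1+x)$, the $i$-th one has probability
\[
 1-e^{-\eta\bar\nu(z_i)}\ge1-\exp\big(-\eta e^{-H(z_i)}\big)\ge\frac{e^{-H(z_i)}}{1+1/\eta}.
\]
Multiplying and using \eqref{eq:absorb} proves (a).

\smallskip\noindent\emph{Step 2. Construction of $\omega^*$.}
Adding $f(v_0)$ to the drift of $L$ only increases $I_t$, so for part (b) we may assume that this has been done. Then $V\ge v_0$, by comparison with the constant solution, and $I_t\ge v_0t$.

Fix $\delta\in(0,\eps v_0]$ with $\bar\nu(\delta)>0$. Let $L^<$ consist of the drift and the jumps smaller than $\delta$. The configuration $\omega^*$ is made of
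\begin{itemize}
\item the $N$ jumps of $L$ in $[0,t]$ of size at least $\delta$, and
\item $M:=\lfloor L^<_t/\delta\rfloor$ jumps of size $\delta$, placed at the times when $\lfloor L_s^</\delta\rfloor$ increases.
\end{itemize}
Lemma~\ref{lem:comp}(c) gives $I_t\le Y_t(\omega^*)+\delta t\le Y_t(\omega^*)+\eps I_t$.

\smallskip\noindent\emph{Step 3. The cost of $\omega^*$.}
Let $\theta:=1-\eps$. Given $N$, the sizes of the first group of jumps are i.i.d.\ copies of a variable $Z$ with law proportional to $\nu$ on $[\delta,\infty]$. Every measure satisfies $\nu(\{z:\bar\nu(z)<u\})\le u$. Hence $\P(H(Z)>x)\le e^{-x}/\bar\nu(\delta)$ for $x\ge0$, and $\E[e^{\theta H(Z)}]<\infty$. No property of $\nu$ is needed here.

By convexity of $x\mapsto x\log(1+x/t)$,
\[
 (N+M)\log\Big(1+\frac{N+M}t\Big)\le N\log\Big(1+\frac{2N}t\Big)+M\log\Big(1+\frac{2M}t\Big).
\]
Since $L^<$ is independent of the large jumps, there is a constant $a\ge1$ such that
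\[
 \E[e^{\theta\cC_t(\omega^*)}]\le Q(N)\,Q(M),\qquad Q(U):=\E\Big[\big(a\,(1+2U/t)^\theta\big)^U\Big].
\]
For both $U=N$ and $U=M$ there is a constant $A>0$ with $\E[e^{uU}]\le\exp(At(e^u-1))$ for all $u\ge0$. For $M$, this follows from $e^{uz/\delta}-1\le\frac z\delta(e^u-1)$ for $z<\delta$. Chernoff's bound gives $\P(U\ge n)\le(eAt/n)^n$ for $n\ge1$.

As $\theta<1$, we can choose $R$ so that $a(1+2x)^\theta eA/x\le\frac12$ for $x\ge R$. The values $U\ge Rt$ contribute at most $\sum_{n\ge1}2^{-n}=1$ to $Q(U)$. The values $U<Rt$ contribute at most $(a(1+2R))^{Rt}$. Thus $Q(U)\le2e^{Kt}$, which proves (b).\qed

\subsection{Proof of Proposition~\ref{pr:long}}
By Lemma~\ref{lem:comp}, replacing $v_0$ by $0$ changes $I_t$ by at most $\int_0^t\Psi_{v_0}=o(t)$. We may therefore take $v_0=0$ in this proof. Define
\begin{align*}
 J_+(y)&:=\sup_{\eta>0}\,\liminf_{t\to\infty}-\tfrac1t\log\P\big(I_t\ge(y-\eta)t\big),\\
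 J_-(y)&:=\sup_{\eta>0}\,\liminf_{t\to\infty}-\tfrac1t\log\P\big(I_t\le(y+\eta)t\big).
\end{align*}
These functions are monotone and lower semicontinuous. Clearly $J_+(0)=0$, and $J_-$ is finite somewhere in $(0,\infty)$ by Lemma~\ref{lem:low}. We shall use the following consequence of Lemma~\ref{lem:comp}(a): the areas over disjoint time blocks are at least those of solutions restarted from $0$ in each block, and the latter are independent.

\smallskip\noindent\emph{Step 1. Convexity and \eqref{eq:long}.}
Let $y=\frac12(y_1+y_2)$. We show that the left sides of \eqref{eq:long} are at most $\frac12(J_\pm(y_1)+J_\pm(y_2))$, which we may assume finite. The case $y_1=y_2$ then gives \eqref{eq:long}. The general case gives midpoint convexity, hence convexity by lower semicontinuity. Fix a small $\delta\in(0,1)$.

For the sign $+$, choose $T_1,T_2$ with $\P(I_{T_j}\ge(y_j-\delta)T_j)\ge e^{-T_j(J_+(y_j)+\delta)}$. Place $\lfloor t/(2T_j)\rfloor$ disjoint blocks of length $T_j$ in $[0,t]$, for $j=1,2$. Then $I_t\ge(y-\delta)t-O(1)$ with probability at least $\exp(-\frac t2\sum_j(J_+(y_j)+\delta))$. Let $\delta\to0$.

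For the sign $-$, let $R:=(y_1+y_2+3)/\delta$. Choose $T_1,T_2$ such that
\[
 \pi_j:=\P\big(I_{T_j}\le(y_j+\delta)T_j\big)\ge e^{-T_j(J_-(y_j)+\delta)},\qquad \int_0^{T_j}\Psi_R\le\delta T_j .
\]
Start the process from any value at most $R$. By Lemma~\ref{lem:comp}(b), with probability at least $\pi_j$ its area on $[0,T_j]$ is at most $(y_j+2\delta)T_j$. In that case $V$ is at most $R$ at some time in $[(1-\delta)T_j,T_j]$. Stop at the first such time and begin again. Do this $\lceil t/(2(1-\delta)T_j)\rceil$ times for each $j$. By the strong Markov property,
\[
 \P\Big(I_t\le\frac{y+2\delta}{1-\delta}\,t+O(1)\Big)\ge\exp\Big(-\frac{t}{2(1-\delta)}\sum_j\big(J_-(y_j)+\delta\big)-O(1)\Big).
\]
Again let $\delta\to0$.

\smallskip\noindent\emph{Step 2. Proof of \eqref{eq:dual}.}
Let $b<0$. For $\eta>0$ and $m\in\N$,
\[
 \E[e^{bI_t}]\le e^{bm\eta t}+\sum_{j=1}^me^{b(j-1)\eta t}\,\P(I_t\le j\eta t).
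\]
Hence $\Lambda(b)\le\max\{bm\eta,\,J_-^*(b)+|b|\eta\}$, and we let $m\to\infty$ and $\eta\to0$. Blocks of unit length give $\Lambda(b)\le\log\E[e^{bI_1}]<0$.

Blocks of length $t$ give $\P(I_{mt}\ge ymt)\ge\P(I_t\ge yt)^m$. Therefore $\P(I_t\ge yt)\le e^{-tJ_+(y)}$ for all $t$ and $y$. With $t=1$, this shows that $J_+(y)<\infty$ for some $y>0$. For $0<b<b'$ it gives
\[
 \E[e^{bI_t}]\le1+\int_0^\infty bt\,e^{bty-tJ_+(y)}\,\dd y\le1+\frac{b}{b'-b}\,e^{tJ_+^*(b')} .
\]
Since $J_+^*\ge0$, the proof is complete.\qed

\section{Proof of Theorems~\ref{th:tail} and~\ref{th:price} (tail probability and option price)}\label{sec:pprice}

\subsection{Black\&Scholes estimates}
The following relations are checked directly, for $\kappa\ge0$ and $y>0$:
\begin{gather}
 \frac{\kappa^2}{2y}-\frac\kappa2\le q_+(\kappa,y)\le\frac{\kappa^2}{2y},\qquad
 \sqrt{\frac y2}=\sqrt{\kappa+q_++q_-}-\sqrt{q_+}+\sqrt{q_-},\label{eq:q}\\
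 q_\pm(\kappa,y)=\sup_{p\in\Pi_\pm}\{p\kappa-b_py\},\qquad
 \inf_{y>0}\{q_\pm(\kappa,y)+b_py\}=p\kappa\quad(p\in\Pi_\pm).\label{eq:qdual}
\end{gather}
For $\kappa>0$ the function $g$ is non-increasing in $y$, and
\begin{equation}\label{eq:g}
 \frac{\kappa^2}{2y}-\frac\kappa2-\mathbf 1_{\{y>\kappa^2\}}\log^+\frac1\kappa\le g(\kappa,y)\le\frac{\kappa^2}{2y}+\frac12\log^+\frac{\kappa^2}y .
\end{equation}
Set $g_0(\kappa,y):=q_+(\kappa,y)+\frac12\log^+\frac1y\ge0$, so that $g_0=g+\log^+\frac1\kappa$ when $\kappa>0$. The next lemma is proved in \S\ref{sec:BS}.

\begin{lemma}\label{lem:BS}
For each $\eps\in(0,1)$ there is $K$ such that, for all $\kappa\ge0$ and $y>0$,
\begin{gather}
 (1-\eps)\,g_0(\kappa,(1-\eps)y)\le g_0(\kappa,y)+\eps(\kappa+1),\label{eq:BS1}\\
 g_0(\kappa,y)\le-\log\sfB(\kappa,y)\le(1+\eps)\,g_0(\kappa,y)+\eps\kappa+K,\label{eq:BS2}\\
 \Phi\big(-\sqrt{2q_-(\kappa,y)}\big)\le1-\sfB(\kappa,y)\le e^{-q_-(\kappa,y)}.\label{eq:BS3}
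\end{gather}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:tail}}
The first bound follows from Proposition~\ref{pr:key}(a) by optimizing over $\omega$. If $I_t\ge y/(1-\eps)$, then $Y_t(\omega^*)\ge y$ and so $\cC_t(\omega^*)\ge\cJ_t(y)$. The second bound now follows from Proposition~\ref{pr:key}(b) and Markov's inequality.\qed

\subsection{Proof of Theorem~\ref{th:price}, part (a)}
Let $\eps\le\frac12$ and
\[
 \cE_0:=\cE+\log^+\tfrac1\kappa=\inf_\omega\{\cC_t(\omega)+g_0(\kappa,Y_t(\omega))\}\ge0 .
\]
For any $\omega$, with $Y=Y_t(\omega)$, formula \eqref{eq:HW} gives $c\ge\P(I_t\ge(1-\eps)Y)\,\sfB(\kappa,(1-\eps)Y)$. Apply Proposition~\ref{pr:key}(a), \eqref{eq:BS2} and \eqref{eq:BS1}, and optimize over $\omega$:
\[
 -\log c\le\frac{1+\eps}{1-\eps}\,\cE_0+4\eps\kappa+K(1+t).
\]
In the other direction, Proposition~\ref{pr:key}(b) and \eqref{eq:BS1} give
\[
 g_0(\kappa,I_t)\ge(1-\eps)\,g_0(\kappa,Y_t(\omega^*))-\eps(\kappa+1)
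 \ge(1-\eps)\big(\cE_0-\cC_t(\omega^*)\big)-\eps(\kappa+1).
\]
Hence $c\le\E[e^{-g_0(\kappa,I_t)}]\le4\exp(-(1-\eps)\cE_0+\eps(\kappa+1)+Kt)$. Renaming $\eps$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:price}, part (b)}
Write $c_+:=c$ and $c_-:=1-c$. By \eqref{eq:BS2}, \eqref{eq:BS3} and \eqref{eq:qdual},
\[
 c_\pm\le\E[e^{-q_\pm(\kappa,I_t)}]\le e^{-p\kappa}\,\E[e^{b_pI_t}]\qquad\text{for }p\in\Pi_\pm .
\]
So $\liminf-\frac1t\log c_\pm\ge\sfh_\pm(k)$. Next, for $0<\eta<y$,
\begin{align*}
 c_+&\ge\P\big(I_t\ge(y-\eta)t\big)\,\sfB(\kappa,(y-\eta)t),\\
 c_-&\ge\P\big(I_t\le(y+\eta)t\big)\,\big(1-\sfB(\kappa,(y+\eta)t)\big).
\end{align*}
The functions $q_\pm$ are continuous and homogeneous of degree one. So \eqref{eq:long} and Lemma~\ref{lem:BS} yield
\[
 \limsup-\tfrac1t\log c_\pm\le m_\pm:=\inf_{y>0}\{J_\pm(y)+q_\pm(k,y)\}<\infty .
\]
It remains to show that $m_\pm\le\sfh_\pm(k)$.

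We use Fenchel's duality theorem \cite[Theorem 3.3.5]{BL}. It states that if $F,G:\R\to(-\infty,\infty]$ are convex, $G$ is finite and continuous at a point where $F$ is finite, and $\inf(F+G)$ is finite, then for some $b\in\R$
\[
 \inf(F+G)=\inf_y\{F(y)-by\}+\inf_y\{G(y)+by\}.
\]
Take $F=J_\pm$ and $G=q_\pm(k,\cdot)$, extended by $+\infty$ outside $[0,\infty)$ and $(0,\infty)$ respectively. Both infima on the right must be finite. For the sign $+$ this forces $b\ge0$. For the sign $-$ it forces $b\ge-\frac18$, because $q_-(k,y)\le y/8$, and $b\le0$, because $J_-$ is non-increasing. So $b=b_p$ with $p\in\Pi_\pm$, and by \eqref{eq:qdual}
\[
 m_\pm=pk-J_\pm^*(b_p).
\]
For the sign $+$, either $p=0$ and $m_+=0\le\sfh_+(k)$, or \eqref{eq:dual} gives $\Lambda(b_{p'})\le J_+^*(b_p)$ for $0<p'<p$. For the sign $-$, since $J_-^*$ is non-decreasing, \eqref{eq:dual} gives $\Lambda(b_{p'})\le J_-^*(b_p)$ for all negative $p'\in[-\frac12,p]$. Letting $p'\to p$ we obtain $m_\pm\le\sfh_\pm(k)$.\qed

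\section{Proof of Theorem~\ref{th:main} (implied volatility)}\label{sec:pmain}

Throughout this section $w:=\sigma_\imp(\kappa,t)^2\,t$, so that $c=\sfB(\kappa,w)$. Since $I_t\ge\int_0^t\Psi_{v_0}$, formula \eqref{eq:HW} shows that
\begin{equation}\label{eq:wlow}
 w\ge\int_0^t\Psi_{v_0}(s)\,\dd s .
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}, part (a)}
By \eqref{eq:wlow}, $\log^+(1/w)$ is bounded. Theorem~\ref{th:price}(b), \eqref{eq:BS2} and \eqref{eq:BS3} then give $q_\pm(\kappa,w)/t\to\sfh_\pm(k)$. The identity in \eqref{eq:q} yields $\sqrt{w/t}\to\Sigma(k)$.

The limit is finite, and it is positive for $k>0$ by \eqref{eq:Sigma}. For $k=0$ we have $\sfh_+(0)=0$, and $\Sigma(0)^2=-8\Lambda(-\frac18)>0$ by \eqref{eq:dual}. If $k_j\to k$, choose $t_j\ge j$ with $|\sigma_\imp(k_jt_j,t_j)-\Sigma(k_j)|\le1/j$. What we have proved gives $\Sigma(k_j)\to\Sigma(k)$, so $\Sigma$ is continuous.\qed

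\subsection{Proof of Theorem~\ref{th:main}, part (b)}
We first check that eventually $\cE\ge0$, and that
\begin{equation}\label{eq:scale}
 1+t\ll\cE+\kappa,\qquad\log^+\tfrac1\kappa=O(\cE+\kappa).
\end{equation}
This is clear if $\kappa\to\infty$ and $\kappa/t\to\infty$, since $g\ge0$ for $\kappa\ge1$. Let now $t\to0$ and $\kappa\ge\sigma_0\bk_1(t)$, so that eventually $\log^+\frac1\kappa\le\frac12\log\frac1t$. A non-empty configuration has $\cC_t+g\ge\log\frac1t-\log^+\frac1\kappa$. The empty one has area at most $\sigma_0^2t$, so by \eqref{eq:g} it has $g\ge\frac{\kappa^2}{2\sigma_0^2t}-\frac\kappa2$. Thus $\cE\ge\frac13\log\frac1t$ eventually, and \eqref{eq:scale} follows.

By Theorem~\ref{th:price}(a), \eqref{eq:BS2} and \eqref{eq:scale},
\[
 g(\kappa,w)=\cE+o(\cE+\kappa).
\]
Let $r:=g(\kappa,w)-q_+(\kappa,w)$. If $r<0$, then $\kappa<1$ and $w>\kappa^2$, so $g(\kappa,w)\le\frac12$. This cannot happen along a subsequence, because $\kappa<1$ implies $g(\kappa,w)\sim\cE\to\infty$. So eventually, by \eqref{eq:q},
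\[
 0\le r\le\tfrac12\log^+(\kappa^2/w)\le\tfrac12\log^+\big(2q_+(\kappa,w)+\kappa\big)=o(\cE+\kappa).
\]
We conclude that $q_+(\kappa,w)=\cE+o(\cE+\kappa)$. Along subsequences with $w\le2\kappa$ we have $q_-(\kappa,w)=0$, and \eqref{eq:main} follows from \eqref{eq:q} and Remark~\ref{rem:stable}.

Along subsequences with $w>2\kappa$ we have $q_+(\kappa,w)=0$. Then $\cE\ll\kappa$, so $1+t\ll\kappa$, and \eqref{eq:main} amounts to $w\sim2\kappa$. By \eqref{eq:BS3} and Lemma~\ref{lem:low}, eventually
\[
 e^{-q_-(\kappa,w)}\ge1-c\ge\tfrac12\,\P(I_t\le2\kappa)\ge\tfrac14e^{-Kt}.
\]
Hence $q_-(\kappa,w)=o(\kappa)$, and \eqref{eq:q} gives $w\sim2\kappa$.\qed

\subsection{Proof of Theorem~\ref{th:main}, part (c)}
By \eqref{eq:wlow}, $\liminf w/t\ge v_0$. Fix $\eps>0$. We have $I_t\le t(v_0+L_t)$. Also $\P(L_t>\eps v_0)=O(t)$, as one sees by separating the jumps of size at least $1$ and applying Markov's inequality to the rest. Therefore
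\[
 c\le\sfB(\kappa,(1+\eps)v_0t)+O(t).
\]
By \eqref{eq:vega} below and $\kappa^2\le v_0t\log\frac1t$,
\[
 \sfB(\kappa,(1+2\eps)v_0t)-\sfB(\kappa,(1+\eps)v_0t)\ge K^{-1}\,t^{\frac12+\frac1{2(1+\eps)}}\gg t .
\]
So $w\le(1+2\eps)v_0t$ eventually.\qed

\section{Proof of Theorem~\ref{th:poly} (polynomial tails)}\label{sec:ppoly}

By Theorem~\ref{th:main} and Remark~\ref{rem:stable}, it suffices to evaluate $\cE$. For lower bounds we consider a family of configurations $\omega$, one for each $(\kappa,t)$, with $n$ jumps, area $Y$ and cost $\cC$, and we write $g$ for $g(\kappa,Y)$. We may always assume that $\cC+g$ is at most a constant multiple of the claimed order of $\cE+\kappa$. We shall use that $\Psi_z(s)\ge z\,e^{-sf(z)/z}$, and that $Y\le t(v_0+nz)$ if $z$ is the largest jump.

\subsection{Proof of Theorem~\ref{th:poly}, part (a)}
Let
\[
 F(j):=\vartheta\ell j+\frac{\kappa^2}{2\sfc^2j^{1-2D}t^{2D}},
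\]
and let $m$ minimize $F$ over $\N$, so that $F(m)=\vartheta\ell\,\sff(a)$. We claim that $\cE\sim F(m)\gg\kappa$, which gives \eqref{eq:polya}. Relation \eqref{eq:polywing} follows, since under its conditions $a\to\infty$.

The assumptions keep $a$ bounded away from $0$, so $m\asymp a^{1/(1-D)}$. Put $u:=(m/t)^{1-2D}$ and $y_m:=\sfc^2m^{1-2D}t^{2D}=\sfc^2ut$. Then
\[
 \log\frac mt\sim\ell,\qquad 1\ll u\ll\frac\kappa t,\qquad F(m)\asymp\frac{\kappa^2}{y_m}\asymp m\ell\gg\kappa .
\]
Moreover $\log^+\frac1\kappa=O(\ell)$, because along subsequences with $\kappa<1$ we have $t\to0$ and $\kappa\ge t^D$.

\smallskip\noindent\emph{Upper bound.}
Put jumps of size $Mu$ at the times $jt/m$, $0\le j<m$, where $M$ is a large constant. We have $\tau(Mu)=\delta\,t/m$, with $\delta=\delta(M)\to0$ as $M\to\infty$. By \eqref{eq:Psi} the area is at least $(1-\delta^{2D})y_m$. The cost is
\[
 m\log(1+m/t)+mH(Mu)\sim m\ell\,(1+\alpha(1-2D))=\vartheta\ell m .
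\]
Using \eqref{eq:g} and letting $M\to\infty$, we get $\cE\le(1+o(1))F(m)$.

\smallskip\noindent\emph{Lower bound.}
Suppose that $\cC+g=O(m\ell)$. Since $g\ge-O(\ell)$, we have $\cC=O(m\ell)$, and so $n=O(m)$. Fix $\eta\in(0,1)$. Let $j$ be the number of jumps larger than $u^{1-\eta}$, and let $Y'$ be the area of the configuration without them. By Jensen's inequality and \eqref{eq:path}, and because $m/t=u^{\gamma-1}$,
\[
 \varrho\,(Y'/t)^\gamma\le\frac{v_0+nu^{1-\eta}}{t}=O(u^{\gamma-\eta}).
\]
Thus $Y'=o(y_m)$, and Lemma~\ref{lem:holder} gives
\[
 Y\le\sfc^2j^{1-2D}t^{2D}+o(y_m)=O(y_m).
\]
In particular $Y\le\kappa^2$ eventually, so $g\ge\frac{\kappa^2}{2Y}-\frac\kappa2$ by \eqref{eq:g}. As $g=O(m\ell)$, we must have $Y\asymp y_m$, hence $j\asymp m$. It follows that
\[
 \cC\ge j\ell\,\big(1+\alpha(1-2D)(1-\eta)-o(1)\big),\qquad g\ge(1-o(1))\frac{\kappa^2}{2\sfc^2j^{1-2D}t^{2D}} .
\]
Therefore $\cC+g\ge(1-\eta-o(1))F(j)\ge(1-\eta-o(1))F(m)$, and we let $\eta\to0$.\qed

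\subsection{Proof of Theorem~\ref{th:poly}, part (b)}
Let $t':=t\wedge1$, $\ell:=\log(1/t')$ and $\mathcal S:=\kappa+\ell$. We claim that $\cE=(1+\alpha)\ell+p_*\kappa+o(\mathcal S)$. Note that $g\ge q_+$, since $\kappa\ge1$.

\smallskip\noindent\emph{Upper bound.}
We use a single jump of size $z$ at time $0$. If $\gamma<2$, take $z=(M\kappa)^{1/(2-\gamma)}/t'$. The area is at least $e^{-1}\min\{zt',z^{2-\gamma}/\varrho\}$, which exceeds $2\kappa$ for a suitable constant $M$. Then $g=0$ and the cost is $(1+\alpha)\ell+o(\mathcal S)$.

If $\gamma=2$, fix $y>0$ and take $z=e^{\varrho y\kappa}/(\varrho t')$. The area is at least $\varrho^{-1}\log(1+\varrho zt')\ge y\kappa$, so
\[
 \cE\le(1+\alpha)\ell+\kappa\,\big(\alpha\varrho y+q_+(1,y)\big)+o(\mathcal S).
\]
Since $b_{p_*}=\alpha\varrho$, the infimum of the last bracket over $y$ is $p_*$, by \eqref{eq:qdual}.

\smallskip\noindent\emph{Lower bound.}
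Suppose that $\cC+g=O(\mathcal S)$. Since $t\ll\mathcal S$, the bound $n\log(1+n/t)=O(\mathcal S)$ implies $n=o(\mathcal S)$. Fix $\alpha'\in[0,\alpha)$, or $\alpha'=0$ if $\alpha=0$. Then $H(z)\ge\alpha'\log^+z-K$ for all $z$. We claim that
\begin{equation}\label{eq:costlow}
 \cC\ge(1+\alpha')\ell+\alpha'\sum_i\log^+(z_it')-o(\mathcal S).
\end{equation}
This is immediate if $\ell\ll\kappa$. Otherwise we may assume $\kappa=O(\ell)$. Then $t\to0$ and $n=O(1)$. Moreover $q_+(\kappa,Y)=O(\ell)$, so $Y\ge1/(K\ell)$ by \eqref{eq:q}. Hence $n\ge1$, and the largest jump satisfies $\log z\ge(1-o(1))\ell$, which implies $\log z\ge\ell+\log^+(zt')-o(\ell)$. Together with $n\log(1+n/t)\ge\ell$, this proves \eqref{eq:costlow}. For $\gamma<2$ we conclude by letting $\alpha'\to\alpha$.

For $\gamma=2$ let $u:=(1+v_0)/t'$. Along the solution driven by $\omega$, the quantity $\log^+(V_s/u)$ starts from $0$ and decreases at rate $\varrho V_s\mathbf 1_{\{V_s>u\}}$. At the $i$-th jump it increases by at most $\log(1+z_i/u)\le\log2+\log^+(z_it')$. Therefore
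\[
 \varrho Y\le\varrho ut+n\log2+\sum_i\log^+(z_it')=\sum_i\log^+(z_it')+o(\mathcal S).
\]
By \eqref{eq:costlow}, $\cC+g\ge(1+\alpha')\ell+\alpha'\varrho Y+q_+(\kappa,Y)-o(\mathcal S)$. We apply \eqref{eq:qdual} and let $\alpha'\to\alpha$.\qed

\subsection{Proof of Theorem~\ref{th:poly}, part (c)}
Since $\chi\ge\frac12$, the range $\kappa\le\sigma_0\bk_1(t)$ is covered by Theorem~\ref{th:main}(c). So let $\kappa\ge\sigma_0\bk_1(t)$ and $\ell:=\log\frac1t$. Then $\kappa\ll\ell$ and $\kappa\wedge1=t^{1/2-\xi+o(1)}$. The empty configuration has area asymptotic to $\sigma_0^2t$, and contributes $(1+o(1))\kappa^2/(2\sigma_0^2t)$ to \eqref{eq:E}. It remains to show that the infimum over non-empty configurations is $(\chi+o(1))\ell$. We note that
\begin{equation}\label{eq:chi}
 \chi=\min_{2\xi\le\beta\le1-2D}\Big\{1+\alpha\beta+\xi-\frac\beta2\Big\}.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
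For $\beta\in[2\xi,1-2D]$, take one jump of size $z=t^{-\beta}$ at time $0$. Its cost is $(1+\alpha\beta+o(1))\ell$. Since $tf(z)/z\le\varrho$, its area is at least
\[
 y:=e^{-\varrho}t^{1-\beta}\ge e^{-\varrho}\min\{\kappa^2,t^{2D}\}.
\]
As $\kappa\ll\bk_2(t)$, we get $q_+(\kappa,y)=o(\ell)$. Hence $g(\kappa,y)=(\xi-\frac\beta2+o(1))\ell$.

\smallskip\noindent\emph{Lower bound.}
Let $n\ge1$ and $\cC+g=O(\ell)$. Then $n=O(1)$ and $\kappa^2/Y=O(\ell)$, by \eqref{eq:g}. Define $\beta$ by $Y\wedge1=t^{1-\beta}$. The bound on $\kappa^2/Y$ gives $\beta\ge2\xi-o(1)$. We also have $\beta\le1-2D+o(1)$: this is trivial if $D=0$ and follows from Lemma~\ref{lem:holder} otherwise. The largest jump satisfies $v_0+nz\ge t^{-\beta}$, so $H(z)\ge(\alpha\beta-o(1))\ell$. Therefore
\[
 \cC+g\ge\ell+H(z)+\log\frac{\kappa\wedge1}{\sqrt{Y\wedge1}}\ge\Big(1+\alpha\beta+\xi-\frac\beta2-o(1)\Big)\ell,
\]
and \eqref{eq:chi} completes the proof.\qed

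\section{Proof of Theorem~\ref{th:ratio} (dependence on the ratio)}\label{sec:pratio}

\noindent\emph{Step 1. Properties of cycles.}
The area $T\,\sfm(z,T)$ of a cycle is non-decreasing in $T$, because $x$ decreases with $T$ and $v/f(v)$ is decreasing. By \eqref{eq:Psi},
\begin{equation}\label{eq:mT}
 \sfm(z,T)\le\sfc^2T^{2D-1},\qquad\text{that is,}\qquad 1/T\ge(\sfm/\sfc^2)^{\gamma-1}.
\end{equation}
Since $\sfr\ge1/T-1$, Jensen's inequality gives $\sfR(y)\ge(y/\sfc^2)^{\gamma-1}-1$. As $\gamma>2$, it follows that $\sfe(k)\gg k$ when $k\to\infty$. On the other hand $\sfm(z,T)\to\infty$ as $T\to0$, so $\sfR$ is finite everywhere and $\sfe(k)\ll k^2$. Thus $\Sigma_*(k):=k/\sqrt{2\sfe(k)}\to\infty$.

In Steps 2 and 3 we prove that
\begin{equation}\label{eq:star}
 \sigma_\imp(\kappa,t)\sim\Sigma_*(k)\qquad\text{if }k:=\kappa/t\to\infty\text{ and }t\,\Sigma_*(k)^2\gg t^{2D}.
\end{equation}

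\smallskip\noindent\emph{Step 2. Upper bound on $\cE$.}
Choose $y$ and two cycles with weights $w_1,w_2$, admissible in \eqref{eq:R}, such that $\sum_jw_j\sfr_j+k^2/(2y)\le\sfe(k)+1$. Then $y\ge(1-o(1))\Sigma_*(k)^2$, so $y\to\infty$ and $ty\gg t^{2D}$. Let $\omega$ consist of $n_1$ periods of the first cycle followed by $n_2$ periods of the second, where $n_j:=\lfloor w_jt/T_j\rfloor$. Each period begins with its jump.

On each of the two stretches, the area falls short of that of the periodic solution by at most $\sfc^2t^{2D}$, by Lemma~\ref{lem:comp}(b). Rounding down $n_j$ loses at most $(T_j\wedge t)\,\sfm_j\le\sfc^2t^{2D}$, by \eqref{eq:mT}. Hence
\[
 Y_t(\omega)\ge ty-4\sfc^2t^{2D}\sim ty .
\]
By Lemma~\ref{lem:holder}, this forces $n:=n_1+n_2\to\infty$. The function $T\mapsto\log(1+1/T)$ is convex and decreasing, and $\sum_jn_jT_j\le t$. So $n\log(1+n/t)\le\sum_jn_j\log(1+1/T_j)$, which gives $\cC_t(\omega)\le t\sum_jw_j\sfr_j$.

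In particular $t(\sfe(k)+1)\ge n\log(1+1/t)$. Together with $\sfe(k)\gg k\to\infty$ and $\kappa\ge t$, this shows that
\begin{equation}\label{eq:negl}
 t\,\sfe(k)\gg1+t+\kappa+\log^+\tfrac1t+\log^+\tfrac1\kappa .
\end{equation}
By \eqref{eq:g} we conclude that $\cE\le(1+o(1))\,t\,\sfe(k)$. Also, if $t\to0$, then $\kappa^2=2t\Sigma_*(k)^2\cdot t\,\sfe(k)\gg\bk_2(t)^2$. So Theorem~\ref{th:main}(b) applies in all cases.

\smallskip\noindent\emph{Step 3. Lower bound on $\cE$.}
Let $\omega$ be any configuration, with $n$ jumps, area $Y$ and cost $\cC$. We decompose it into cycles, one for each jump. Let $U$ be the solution with the same jumps started from $\infty$, and let $T_i\ge0$ be the amount by which $\tau(U)$ drops at the $i$-th jump. Between jumps $\tau(U)$ grows at unit speed, so
\[
 0\le\tau(U_t)=t-\sum_iT_i .
\]
Likewise $\int_{U_s}^\infty v\,\dd v/f(v)=\sfc^2\tau(U_s)^{2D}$ grows at speed $U_s$ between jumps. At the $i$-th jump it drops by $T_i\,\sfm(z_i,T_i)$, read as $0$ if $T_i=0$. Hence
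\[
 Y\le\int_0^tU_s\,\dd s\le\sum_iT_i\,\sfm(z_i,T_i)+\sfc^2t^{2D}.
\]
Fix $\eps\in(0,1)$. In \eqref{eq:R} use the cycles $(z_i,T_i')$ with $T_i':=T_i+\eps t/n$, and the weights $T_i'/((1+\eps)t)$. Lengthening a cycle increases its area, and $1/T_i'\le n/(\eps t)$. With \eqref{eq:absorb} we obtain
\[
 t\,\sfR(y)\le\cC+Kt,\qquad\text{where}\quad y:=\frac{(Y-\sfc^2t^{2D})^+}{(1+\eps)t}.
\]
This also holds for $n=0$, when $y=0$.

If $Y\le t\Sigma_*(k)^2$, then $\kappa^2/(2Y)\ge t\,\sfe(k)$. Otherwise $Y\gg t^{2D}$, so that eventually $Y\le(1+2\eps)ty$. In both cases
\[
 \cC+\frac{\kappa^2}{2Y}\ge\frac{t\,\sfe(k)}{1+2\eps}-Kt .
\]
By \eqref{eq:g} and \eqref{eq:negl}, $\cE\ge(1-o(1))\,t\,\sfe(k)$. Thus $\cE\sim t\,\sfe(k)\gg\kappa$, and \eqref{eq:star} follows from Remark~\ref{rem:stable}.

\smallskip\noindent\emph{Step 4. Conclusion.}
Given $k_j\to\infty$, use Theorem~\ref{th:main}(a) to choose $t_j\ge1$ with $\sigma_\imp(k_jt_j,t_j)\sim\Sigma(k_j)$. Then \eqref{eq:star} gives $\Sigma(k_j)\sim\Sigma_*(k_j)$, which is the first assertion. Relation \eqref{eq:ratio} now follows from \eqref{eq:star} when $\kappa/t\to\infty$. If $\kappa/t$ has a finite limit, the condition in \eqref{eq:ratio} means that $t\to\infty$, and Theorem~\ref{th:main}(a) applies. The last assertion holds because $\Sigma$ is continuous, positive and divergent at infinity.\qed

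\appendix
\section{Miscellanea}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:BS}}\label{sec:BS}
We have $q_+(\kappa,y)+\frac\kappa2=\inf_{0<y'\le y}\{\frac{\kappa^2}{2y'}+\frac{y'}8\}$. Hence, for $\theta\in(0,1)$,
\begin{equation}\label{eq:qscale}
 \theta\,q_+(\kappa,\theta y)\le q_+(\kappa,y)+(1-\theta)\kappa/2 .
\end{equation}
With $\theta\log(1/\theta)\le1-\theta$, this gives \eqref{eq:BS1}.

Integrating the derivative of $\sfB$ with respect to $\sqrt y$, we get for $\kappa\ge0$
\begin{equation}\label{eq:vega}
 \sfB(\kappa,y)=\int_0^{\sqrt y}\phi\Big(\frac\kappa v-\frac v2\Big)\dd v .
\end{equation}
The integrand is at most $e^{-q_+(\kappa,y)}$. Moreover $\sfB\le\Phi((y/2-\kappa)/\sqrt y)\le e^{-q_+(\kappa,y)}$. Together these give the first inequality in \eqref{eq:BS2}. For the second we distinguish three cases.
\begin{itemize}
\item If $y\le2\kappa$, restrict the integral to $v^2\in[y/(1+\eps),y]$ and use \eqref{eq:qscale}.
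\item If $y>2\kappa\ge1$, use $\sfB(\kappa,y)\ge\sfB(\kappa,2\kappa)$ and the previous case.
\item If $y':=y\wedge1>2\kappa$, then $|\kappa/v-v/2|\le1$ for $v\in[\frac12\sqrt{y'},\sqrt{y'}]$, so $\sfB\ge\frac12\phi(1)\sqrt{y'}$.
\end{itemize}
Finally,
\[
 1-\sfB=\Phi\Big(\frac{\kappa-y/2}{\sqrt y}\Big)+e^\kappa\,\Phi\Big(\frac{-\kappa-y/2}{\sqrt y}\Big).
\]
The first term gives the lower bound in \eqref{eq:BS3}. For $y\ge2\kappa$ each term is at most $\frac12e^{-q_-}$, because $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$. For $y<2\kappa$ the upper bound is trivial.\qed

\subsection{Proof of relation \eqref{eq:renewal}}\label{sec:renewal}
Starting $V$ from $\infty$ changes $I_t$ by at most $\sfc^2t^{2D}$, so it does not change $\Lambda$. With this initial value, summing over the number of jumps gives
\[
 \int_0^\infty e^{-ut}\,\E[e^{bI_t}]\,\dd t=\sum_{n\ge0}\lambda^nF(u)^{n+1},\qquad F(u):=\int_0^\infty e^{-(\lambda+u)s+b\,\sfc^2s^{2D}}\dd s .
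\]
Since $t\mapsto\E[e^{bI_t}]$ is monotone, $\Lambda(b)$ is the abscissa of convergence of the left side. This is \eqref{eq:renewal}. For $b=-\frac18$, we have $F(u)=\infty$ when $u<-\lambda$, and $F(-\lambda)=\Gamma(1+\frac1{2D})(8/\sfc^2)^{1/(2D)}$. The remaining claims of Remark~\ref{rem:limiting} follow.\qed

\subsection{Proof of Corollary~\ref{cor:light}}
Over one period the drift removes exactly $z$. So Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 z/T\ge\varrho\,\sfm(z,T)^\gamma,
\end{equation}
with asymptotic equality when $z$ is fixed and $T\to0$.

(a) Write $z^r/T=(z/T)^r(1/T)^{1-r}$. Then \eqref{eq:jensen} and \eqref{eq:mT} show that $\sfK>0$, and that $\sfK=\varrho$ for $r=1$. Fix $\eta\in(0,1)$. For small $T$ we have $H(z)+\log(1+1/T)\ge(1-\eta)\beta z^r$ for all $z$, while for the other values of $T$ the height $\sfm$ is bounded by \eqref{eq:mT}. So every cycle satisfies $\sfr\ge(1-\eta)\beta\sfK\,\sfm^{s-1}-K$, and by convexity $\sfR(y)\ge(1-\eta)\beta\sfK\,y^{s-1}-K$. Conversely, the cycle $(uz,u^{1-\gamma}T)$ has height $u\,\sfm(z,T)$, and its cost rate is asymptotic to $\beta u^{s-1}z^r/T$ as $u\to\infty$. Hence $\sfR(y)\sim\beta\sfK\,y^{s-1}$.

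(b) By \eqref{eq:jensen}, $\sfr\ge x\log(1+x)$ with $x=\varrho\sfm^\gamma/z_*$, and this bound is convex in $\sfm$. Cycles with fixed $z<z_*$ and $T\to0$ attain it asymptotically, up to the factor $z_*/z$. Hence $\sfR(y)\sim\frac{\varrho\gamma}{z_*}y^\gamma\log y$. In the definition of $\sfe(k)$ only values with $\log y\sim\frac2{\gamma+1}\log k$ matter.

In both cases $\sfe(k)\sim\inf_y\{Ay^{s-1}+\frac{k^2}{2y}\}$. This infimum equals $\frac{s}{s-1}\frac{k^2}{2y_*}$, where $y_*^s=\frac{k^2}{2(s-1)A}$. Theorem~\ref{th:ratio} gives $\Sigma(k)^2\sim\frac{s-1}{s}y_*$.\qed

\end{document}
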